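\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}[1]{\mathbb{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\res}{\mathfrak{f}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
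\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Restricting Smooth Representations via a Reduction to Depth Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a tamely ramified reductive group over a non-archimedean local field of residual characteristic $p$, and let $H$ be a closed subgroup containing the image of the simply connected cover of the derived group. For $p$ prime to the order of the Weyl group and $H$ algebraic, Bourgeois decomposed the restriction to $H$ of a supercuspidal representation and showed that its multiplicity comes from depth zero. We prove both results for every irreducible smooth representation. We deduce them from a restriction formula that holds for every $p$, including $p=2$, and for all smooth representations attached to a sequence of generic characters. For small $p$ the multiplicity is the depth-zero multiplicity times the order of a subquotient of an explicit finite $p$-group, and we show that this factor can be nontrivial.
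\end{abstract}

\tableofcontents

\section{Introduction}

An irreducible representation of a group rarely stays irreducible on a normal subgroup, and one wants to know its components and how often they occur. We study this problem for $G=\alg{G}(F)$, where $F$ is a non-archimedean local field of residual characteristic $p$ and $\alg{G}$ is a connected reductive $F$-group that splits over a tame extension. Let $G^\natural$ be the image in $G$ of the $F$-points of the simply connected cover of $\alg{G}_\der$. We call a closed subgroup $H$ with $G^\natural\subset H\subset G$ \emph{intermediate}. Examples are $\alg{H}(F)$ for $\alg{G}_\der\subset\alg{H}\subset\alg{G}$, and the image of the $F$-points under a central isogeny. If $\pi$ is an irreducible smooth complex representation of $G$, then $\pi|_H$ is a finite direct sum of conjugate irreducible representations \cite{Sil}. We write $m_H(\pi)$ for their common multiplicity.

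Formulas for $m_H(\pi)$ in terms of the conjectural Langlands correspondence were given by Choiy \cite{Cho} and by Adler and Prasad \cite{AP}, and Solleveld \cite{Sol} studied them through Hecke algebras. In terms of Yu's construction \cite{Yu}, Nevins \cite{Nev} treated toral supercuspidal representations. Bourgeois treated all supercuspidal representations, for $H=\alg{H}(F)$ and $p$ prime to the order of the Weyl group $W$. She decomposed $\pi|_H$ by restricting the datum of $\pi$, and proved that $m_H(\pi)$ is the multiplicity of the depth-zero piece of that datum \cite[Theorems 5.8 and 6.1]{Bou}. Bourgeois and Mezo \cite{BM} then considered supercuspidal $L$-packets under homomorphisms with abelian kernel and cokernel. For non-supercuspidal $\pi$, \cite[Section 8]{Bou} produces types for some components of $\pi|_H$ and leaves open whether a decomposition formula exists. A type alone cannot give one, since it determines only a Bernstein block.

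Our first result settles this question (Corollary~\ref{cor:large}). Suppose that $p\nmid|W|$. To any irreducible $\pi$ we attach a twisted Levi subgroup $G^0$, a character $\phi$ of $G^0$ and an irreducible depth-zero representation $\pi^0$ of $G^0$. For every intermediate $H$, with $H^0=H\cap G^0$, we prove
\[
\pi|_H\simeq\bigoplus_{t\in G/HG^0}{}^t\I_H\big((\phi\otimes\pi^0)|_{H^0}\big),\qquad m_H(\pi)=m_{H^0}(\pi^0).
\]
Here $\I_H$ is an equivalence of categories, and the summands are pairwise disjoint.

We then remove the condition on $p$. To a sequence $\Phi$ of generic characters we attach a category $\R_\Phi(G)$ of smooth representations, which contains every irreducible representation having a Kim--Yu type \cite{KY} built from $\Phi$. We also attach to $\Phi$ a group $N\supset G^0$ such that $N/G^0$ is a finite $p$-group, and a functor $\D$ to representations of $N$. The main result, Theorem~\ref{th:main}, states that
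\[
\pi|_H\simeq\bigoplus_{t\in G/HN}{}^t\I_H\big(\D(\pi)|_{N\cap H}\big)
\]
for every $p$, every intermediate $H$ and every $\pi\in\R_\Phi(G)$, of finite length or not. Yu's second genericity condition GE2 is not required. When GE2 holds and $\pi$ is irreducible, $\pi^0$ is again defined, and
\[
m_H(\pi)=p^k\,m_{H^0}(\pi^0)\quad\text{with } p^k\mid[N:G^0]
\]
by Theorem~\ref{th:mult}. Every value of $k$ allowed by this bound occurs (Section~\ref{sec:example}). In particular, the multiplicity theorem of \cite{Bou} does not extend unchanged to all $p$, contrary to a remark in the introduction of that paper. For small $p$ there may be irreducible representations outside all the categories $\R_\Phi(G)$, and we say nothing about those.

Reductions to depth zero for a single group are known. They are due to Adler, Fintzen, Mishra and Ohara \cite{AFMO} for Kim--Yu types with $p$ odd, and to Dat and Fintzen \cite{DF} when $p$ is odd and is not a torsion prime of $\alg{G}$ or of its dual. Both depend on choices, and the restriction problem needs one reduction that serves all $H$ at once. We obtain it by working on the simply connected cover, equivariantly for $N$. We follow the strategy of \cite{DF}, which is to tensor with a Heisenberg--Weil coefficient system on the building. In place of the twist of \cite{FKS}, we construct this system from the metaplectic group when $p$ is odd and from G\'erardin's representations of finite unitary groups when $p=2$. The use of the simply connected cover and of a $p$-group extension of $G^0$ when GE2 fails comes from the work of Fintzen and Schwein \cite{FS} on supercuspidal representations. We neither use the equivalences of \cite{AFMO,DF} nor compare ours with them.

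Section~\ref{sec:notation} introduces the data and the group $N$. Section~\ref{sec:int} computes the intertwining and shows that our categories are products of Bernstein blocks. The coefficient system is built in Section~\ref{sec:weil}. We prove the restriction formula in Section~\ref{sec:restrict} and the multiplicity results in Section~\ref{sec:mult}.

\section{Notation and Structure Theory}\label{sec:notation}

Let $\res$ be the residue field of $F$, let $\val(F^\times)=\mathbb{Z}$, and fix a character $\psi$ of $F$ that is trivial on $\mathfrak{p}_F$ but not on $\mathcal{O}_F$. Plain and Gothic letters denote the $F$-points of algebraic groups and of their Lie algebras. We use Yu's notation for the Moy--Prasad groups and the groups $(L',L)_{x,(t',t)}$. Their commutator relations, the Moy--Prasad isomorphisms and descent along tame extensions are used as in \cite[Sections 1 and 2]{Yu}. For a root $a$ we put $H_a=d\check a(1)$.

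\subsection{The Datum}

\begin{definition}
A \emph{character datum} $\Phi=(\vec{\alg{G}},\vec r,\vec\phi)$ consists of a tame twisted Levi sequence $\alg{G}^0\subset\dots\subset\alg{G}^d=\alg{G}$, rational numbers $0<r_0<\dots<r_{d-1}$, and characters $\phi^i$ of $G^i$ for $0\le i\le d$. For $i<d$ we require a $\alg{G}^i$-invariant element $X_i\in\mathfrak{g}^{i,*}$ such that:
\begin{enumerate}
\item[GE0)] for all $x\in\B(\alg{G}^0,F)$, we have $X_i\in\mathfrak{g}^{i,*}_{x,-r_i}$, and $\phi^i$ is trivial on $G^i_{x,r_i+}$ and is given by $\psi\circ X_i$ on $G^i_{x,r_i:r_i+}$;
\item[GE1)] $\val X_i(H_a)=-r_i$ for every root $a$ of $\alg{G}^{i+1}$ that is not a root of $\alg{G}^i$.
\end{enumerate}
We put $s_i=r_i/2$ and $\phi=\prod_{i=0}^d\phi^i|_{G^0}$.
\end{definition}

By invariance, GE1 holds for all maximal tori of $\alg{G}^i$ if it holds for one, and $X_i(H_a)=0$ for the roots $a$ of $\alg{G}^i$. Restricting $X_i$ to a maximal torus and scaling it to depth zero gives a linear form $\overline X_i$ over $\overline\res$. Yu's further condition, assumed only where stated, is:
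\begin{enumerate}
\item[GE2)] the stabilizer of $\overline X_i$ in the Weyl group $W(\alg{G}^{i+1})$ is $W(\alg{G}^i)$, for all $i<d$.
\end{enumerate}
Every datum of Yu or of Kim and Yu contains a character datum satisfying GE2. If $\alg{H}$ is connected and $\alg{G}_\der\subset\alg{H}\subset\alg{G}$, then intersecting the groups with $\alg{H}$ and restricting the characters gives a character datum $\Phi|_H$ for $\alg{H}$. It need not inherit GE2.

Let $\alg{S}$ be the simply connected cover of $\alg{G}_\der$ and $\alg{S}^i$ the preimage of $\alg{G}^i$. The group $G$ acts on $\alg{S}$ by conjugation. We pull back $\phi^i$, $X_i$ and all representations to $S$ without changing notation. Let $\B$ be the enlarged building of $\alg{S}^0$, viewed inside the building of $\alg{S}$.

Fix a sufficiently large finite tame Galois extension $E/F$, with group $\Gamma$ and residue field $\res_E$. Any two points of $\B$ lie in the apartment $\A$ of a maximal split torus $\alg{A}$ of $\alg{S}^0$. There is an $E$-split maximal $F$-torus $\alg{T}\supset\alg{A}$ of $\alg{S}^0$ whose apartment over $E$ contains $\A$. The letters $\A,\alg{A},\alg{T}$ always denote such a triple.

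Cut the apartments of $\alg{S}$ over $E$ along the hyperplanes on which an affine root takes a value in $\frac1m\mathbb{Z}$, where $m$ is a common denominator of the $s_i$. The nonempty intersections of the resulting facets with $\B$ are called \emph{cells}. They are convex and form a locally finite partition of $\B$. We write $x\le y$ if $x$ is in the closure of the cell of $y$. The \emph{star} $\{y:y\ge x\}$ is an open neighbourhood of $x$.

\subsection{The Compact Subgroups}\label{sec:compact}

The derived group of $\alg{S}^i$ is simply connected. We use two consequences \cite[Sections 3.1 and 3.5]{Kal}. First, for $x\in\A$ and $t\ge 0+$, both $T_t$ and $S^i_{x,t}$ map onto the depth-$t$ subgroup of the torus $\alg{S}^i_\ab=\alg{S}^i/\alg{S}^i_\der$, and the kernel on $S^i_{x,t}$ is $(S^i_\der)_{x,t}$. Second, every character of $S^i$ is trivial on $(S^i_\der)_{x,0+}$.

For $0\le i<d$ put $\alg{L}_i=\alg{S}^{i+1}_\der$ and $\alg{L}'_i=\alg{S}^i\cap\alg{L}_i$. Write $\fl_i=\fl_i'\oplus\n_i$, where $\n_i$ is the sum of the remaining root spaces, and extend $X_i$ by zero on $\n_i$. For $x\in\B$ define
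\begin{gather*}
K^0_x=S^0_{x,0+},\qquad K_x=K^0_xS^1_{x,s_0}\cdots S^d_{x,s_{d-1}},\qquad K_x^+=K^0_xS^1_{x,s_0+}\cdots S^d_{x,s_{d-1}+},\\
J^i_x=(L_i',L_i)_{x,(r_i,s_i)},\qquad J^{i,+}_x=(L_i',L_i)_{x,(r_i,s_i+)},\qquad R^i_x=(L_i',L_i)_{x,(r_i+,s_i+)}.
\end{gather*}
By the first consequence,
\[
K_x^+=K_x^0R^0_x\cdots R^{d-1}_x,\qquad K_x=K_x^+J^0_x\cdots J_x^{d-1}.
\]
These groups depend only on the cell of $x$. If $x\le y$, then $K_y^0$ fixes $x$, and $K^0_x\subset K^0_y$ and $R^i_x\subset R^i_y\subset J^i_y\subset J^i_x$.

Let $\theta^G_x=\prod_i\widehat{\phi^i}$ be Yu's character of $G^0_{x,0+}G^1_{x,s_0+}\cdots G^d_{x,s_{d-1}+}$ \cite[Section 4]{Yu}, and let $\theta_x$ be its pullback to $K_x^+$. By the second consequence,
\begin{equation}\label{eq:theta}
\theta_x|_{K^0_x}=\phi,\qquad \theta_x|_{R^i_x}=1,\qquad \theta_x=\psi\circ X_i\ \text{ on }\ J^{i,+}_x/R^i_x\simeq(\fl'_i)_{x,r_i:r_i+}.
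\end{equation}
The first two conditions determine $\theta_x$. We have $[S^i_{x,0+},J^i_x]\subset R^i_x$, and $R^i_x$ is normal in $J_x^i$, so $K_x$ normalizes $\theta_x$. We write $\eps_x$ and $e_x$ for the idempotents projecting onto the eigenspaces of $(K_x^+,\theta_x)$ and of $(K^0_x,\phi)$.

Let $x\in\A$, and let $\alg{M}\alg{U}$ and $\alg{M}\overline{\alg{U}}$ be opposite parabolic $F$-subgroups of $\alg{S}$ with $\alg{T}\subset\alg{M}$. All the groups above have Iwahori decompositions with respect to $(U,M,\overline U)$, and $\theta_x$ is trivial on $K_x^+\cap U$ and $K_x^+\cap\overline U$ \cite[Section 4.3]{KY}.

\subsection{The Group $N$}\label{sec:N}

Any two groups $K^0_x$ contain a common $T_{0+}$. Hence there is a single character $\overline\phi$ of $(S^0_\ab)_{0+}$ that pulls back to $\phi|_{K^0_x}$ for every $x\in\B$.

\begin{definition}
Let $N$ be the group of elements of $G$ that normalize every $\alg{G}^i$ and fix $\overline\phi$. For $H$ intermediate, put $N_H=N\cap H$. Let $N_S$ be the preimage of $N$ in $S$.
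\end{definition}

The group $N$ contains $G^0$ and permutes the cells of $\B$. For $n\in N$, \eqref{eq:theta} gives ${}^n\theta_x=\theta_{nx}$, and then
\begin{equation}\label{eq:nX}
({}^nX_i-X_i)|_{\fl_i'}\in(\fl_i')^*_{x,(-r_i)+}\qquad\text{for all }x\in\B.
\end{equation}

\begin{lemma}\label{lem:pgroup}
The group $N/G^0$ is a $p$-group and a subquotient of $W$. In particular $N=G^0$ if $p\nmid|W|$.
\end{lemma}

\begin{proof}
This is a form of a result of Steinberg \cite{Ste}. Multiplying $n\in N$ by an element of $\alg{G}^0(E)$, we obtain an element normalizing $\alg{T}$, with image $w\in W$. This embeds $N/G^0$ in $N_W(W(\alg{G}^0))/W(\alg{G}^0)$. Suppose that $n$ has order prime to $p$ modulo $G^0$. Then we may take $w$ of order prime to $p$. We show that $w\in W(\alg{G}^{i+1})$ implies $w\in W(\alg{G}^i)$, which gives $n\in G^0$.

By \eqref{eq:nX}, $w$ fixes the image of $\overline X_i$ in $X^*(\alg{T}\cap\alg{L}_i)\otimes\overline\res$. By averaging, this image has a $w$-fixed lift with coefficients in the Witt vectors of $\overline\res$. In characteristic zero, the stabilizer of a vector in a Weyl group is generated by reflections. So $w$ is a product of reflections in roots $a$ with $\overline X_i(H_a)=0$. These are roots of $\alg{G}^i$ by GE1.
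\end{proof}

\begin{lemma}\label{lem:convex}
Let $x,y\in\B$ and $z\in[x,y]$.
\begin{enumerate}
\item[1)] $K_z=(K_z\cap K_y)(K_z\cap K_x)$, and likewise for the groups $K^0$ and $K^+$.
\item[2)] $\theta_x=\theta_y$ on $K_x^+\cap K_y^+$. Hence $\eps_y\eps_z\eps_x=\eps_y\eps_x\ne0$ and $e_ye_ze_x=e_ye_x\neq 0$.
\item[3)] $K_yK_x\cap N_S=K^0_yK^0_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x,y\in\A$. The vector $y-x$ defines opposite parabolic subgroups $\alg{M}\alg{U}$ and $\alg{M}\overline{\alg{U}}$. As $z$ moves from $x$ to $y$, the $U$-parts of our groups increase and the $\overline U$-parts decrease. The $M$-parts and the restriction of $\theta_z$ to $M$ are constant. This gives 1) and 2), and also
\[
K_yK_x=(K_y\cap U)(K_x\cap M)(K_x\cap\overline U)\subset\alg{B}\overline{\alg{B}},
\]
where $\alg{B}\subset\alg{M}\alg{U}$ and $\overline{\alg{B}}$ are opposite Borel subgroups containing $\alg{T}$.

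A component of the normalizer of $\alg{S}^0$ has the form $\alg{S}^0w$, with $w$ normalizing $\alg{T}$ and $\alg{B}\cap\alg{S}^0$. It lies in the union of the Bruhat cells $\alg{B}vw\overline{\alg{B}}$ with $v\in W(\alg{S}^0)$. So it meets $\alg{B}\overline{\alg{B}}$ only if it is $\alg{S}^0$. An element of $K_yK_x\cap N_S$ therefore commutes with $Z(\alg{S}^0)^\circ$, and by uniqueness so do its three factors. They thus lie in $S^0$. Since $K_z\cap S^0=K^0_z$, this proves 3).
\end{proof}

\section{Intertwining and Bernstein Blocks}\label{sec:int}

The following is \cite[Theorem 9.4]{Yu} for two points and without GE2. The proof adapts Yu's; see also \cite{FS}.

\begin{proposition}\label{prop:int}
Let $x,y\in\B$ and $g\in G$. If $\theta_y$ and ${}^g\theta_x$ agree on $K_y^+\cap{}^gK_x^+$, then $g\in K_yNK_x$.
\end{proposition}

\begin{proof}
Consider $\Phi$ at $y$ and $\dot\Phi={}^g\Phi$ at $\dot y=gx$. We may conjugate $\Phi$ by $K_y$ and $\dot\Phi$ by ${}^gK_x$, as this changes neither the points nor the two characters. We show by descending induction that in this way the two Levi sequences can be made equal. Suppose that they agree in all indices greater than $i$, and drop $i$ from the notation. Then $\alg{L}$ is common to both data, and we must arrange that $\alg{L}'=\dot{\alg{L}}'$.

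Put $\mathfrak{j}=\fl'_{y,r}\oplus\n_{y,s+}$ and define $\dot{\mathfrak{j}}$ similarly. Any $Z\in\mathfrak{j}\cap\dot{\mathfrak{j}}$ is represented by a single element of $L_{y,s+}\cap L_{\dot y,s+}$ under the Moy--Prasad isomorphisms for $L_{y,s+:r+}$ and $L_{\dot y,s+:r+}$. Indeed, over a tame extension one uses root coordinates for an apartment containing both points, and one descends by \cite[Proposition 2.2]{Yu}. By \eqref{eq:theta}, $\psi(X(Z))=\psi(\dot X(Z))$. By duality of lattices, the open set
\[
X+(\fl')^*_{y,(-r)+}+\n^*_{y,-s}
\]
meets its dotted analogue.

As $\alg{L}$ is simply connected, all $H_a$ are nonzero. Hence $\fl^*$ has a Zariski dense open set of elements $Y$ that are fixed by a maximal torus $\alg{T}_Y$ and are nonzero on all its $H_a$. For such $Y$, the torus $\alg{T}_Y$ is the identity component of the stabilizer. Choose such a $Y$ in the intersection.

We may conjugate $\Phi$ by $L_{y,s}\subset K_y$ so that $Y\in X+(\fl')^*_{y,(-r)+}$. To see this, suppose that the $\n^*$-component $Y_\n$ has depth at least $t\ge-s$. By GE1 there is $v\in\n_{y,t+r}$ with $\ad^*(v)X=-Y_\n$. If $k\in L_{y,t+r}$ lifts $v$, then $\Ad^*(k)Y\equiv Y-Y_\n$ modulo $\fl^*_{y,t+}$. Iterating and passing to the limit proves the claim. Do the same for $\dot\Phi$.

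Now $Z(\alg{L}')^\circ$ fixes $Y$, so it lies in $\alg{T}_Y$, and $\alg{T}_Y\subset\alg{L}'$. Over a field splitting $\alg{T}_Y$, write $y=uy_0$, with $y_0$ in the apartment of $\alg{T}_Y$ and $u$ unipotent in a Borel subgroup containing $\alg{T}_Y$. Since $\alg{T}_Y$ fixes $Y-X$, the number $(Y-X)(H_a)=(Y-X)(\Ad(u)H_a)$ has valuation greater than $-r$ for every root $a$ of $\alg{T}_Y$. By GE1, the roots of $\alg{L}'$ are exactly those with $\val Y(H_a)>-r$. The same holds for $\dot{\alg{L}}'$, so the two groups are equal. This completes the induction.

We may therefore assume that $g$ normalizes every $\alg{S}^i$. Then $gx\in\B$, and we take $y,gx\in\A$. The characters $\phi$ and ${}^g\phi$ agree on $T_{0+}$, which maps onto $(S^0_\ab)_{0+}$. Hence $g\in N$.
\end{proof}

The proof uses only that the derived group of $\alg{S}$ is simply connected. It therefore also applies with $\alg{G}$ and $\alg{S}$ both replaced by an $F$-Levi subgroup $\alg{M}\supset\alg{T}$ of $\alg{S}$, and with the sequence $(\alg{S}^i\cap\alg{M})_i$. For $x\in\A$, the idempotent $\eps^M_x$ of that situation is the one attached to $\theta_x|_{K_x^+\cap M}$.

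\begin{definition}
Let $H$ be $S$ or an intermediate subgroup. We denote by $\R_\Phi(H)$ the category of smooth representations $V$ of $H$ generated by the spaces $\eps_xV$, $x\in\B$. We denote by $\R_\phi(N_H)$ the category of smooth representations $\Sigma$ of $N_H$ spanned by the spaces $e_x\Sigma$, $x\in\B$.
\end{definition}

The second condition says that $\phi^{-1}\otimes\Sigma|_{S^0}$ has depth zero. So $\R_\phi(N_H)$ is closed under subquotients \cite{MP}.

\begin{proposition}\label{prop:blocks}
The category $\R_\Phi(S)$ is a product of Bernstein blocks. It is stable under $G^\natural N$, and it has no block in common with ${}^g\R_\Phi(S)$ for $g\in G\smallsetminus G^\natural N$.
\end{proposition}

\begin{proof}
Let $\pi$ be an irreducible representation of $S$ with $\eps_y\pi\neq0$ for some $y$, which we may take in $\A$. For the first assertion, it suffices to show that every irreducible $\pi'$ in the block of $\pi$ has the same property.

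Choose a parabolic subgroup $MU$ with $\alg{T}\subset\alg{M}$, and with $\alg{M}$ minimal such that $\eps^M_y\pi_U\ne0$ for some $y\in\A$. Let $\sigma$ be an irreducible subquotient of the Jacquet module $\pi_U$ with $\eps_y^M\sigma\ne0$. We claim that $\sigma$ is supercuspidal.

Suppose not. Then $\eps^M_yg\eps^M_y$ acts nontrivially on $\sigma$ for a set of $g\in M$ that is unbounded modulo the center. By Proposition~\ref{prop:int} for $\alg{M}$, we may take these $g$ in the group $N$ of $\alg{M}$. Then $\eps^M_y\eps^M_{gy}$ acts nontrivially on $\sigma$. An element of $S^0\cap M$ moves both $y$ and $gy$ into $\A$, and $A$ has finitely many orbits of cells in $\A$. We thus find $x,z\in\A$ and a sequence $a_k\in A$, tending to infinity modulo the center of $M$, such that
\begin{equation}\label{eq:coef}
\eps^M_xa_k\eps^M_z\sigma\neq0\qquad\text{for all }k.
\end{equation}
After passing to a subsequence, the $a_k$ lie in one closed Weyl chamber of a maximal split torus of $\alg{M}$, and each simple root has valuation on $a_k$ that is either bounded or tends to infinity. The bounded roots define a proper parabolic subgroup $M'U'$ of $M$, with $\alg{T}\subset\alg{M}'$, such that the $a_k$ contract $U'$. By minimality, the finite-dimensional space $\eps^M_z\sigma$ maps to zero in $\sigma_{U'}$. So it is killed by averaging over a compact subgroup $U_c\subset U'$. For large $k$ we have $a_kU_ca_k^{-1}\subset\ker\theta_x$, which contradicts \eqref{eq:coef}. This proves the claim.

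It follows that an unramified twist of $\sigma$ is a subquotient of $\pi'_{U_1}$ for some parabolic subgroup $MU_1$. Choose $v\in\eps_y^M\pi'$ with nonzero image in $\pi'_{U_1}$. After translating by a central element of $M$, we may assume that $K_y^+\cap\overline U_1$ fixes $v$. Then $\eps_yv$ and $v$ have the same image in $\pi'_{U_1}$, so $\eps_y\pi'\neq0$.

Stability under $G^\natural N$ is clear. If an irreducible representation contains both $\theta_y$ and ${}^g\theta_x$, then $\theta_y$ and ${}^{sg}\theta_x$ agree on their common domain for some $s\in S$. Proposition~\ref{prop:int} gives $g\in G^\natural N$.
\end{proof}

\section{Constructing a Weil System}\label{sec:weil}

\subsection{The Heisenberg Groups}

Equip $\n=\bigoplus_i\n_i$ with the alternating form $\langle v,w\rangle=\sum_iX_i([v_i,w_i])$, and put
\[
\Lambda_x=\bigoplus_i(\n_i)_{x,s_i},\qquad\Lambda_x^+=\bigoplus_i(\n_i)_{x,s_i+},\qquad W_x=\Lambda_x/\Lambda^+_x\simeq K_x/K_x^+ .
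\]
By GE1 the form is nondegenerate, and $\Lambda_x^+$ is the dual of $\Lambda_x$ with respect to $\psi$. So $W_x$ is a symplectic space over $\res$. By \eqref{eq:nX}, each $n\in N$ induces an isometry $W_x\to W_{nx}$.

The analogous space $W_x(E)$ is the sum of its weight spaces $W_{x,\beta}(E)$, where $\beta$ runs over the weights of $Z(\alg{S}^0)^\circ$ in $\n$. These weights are nonzero, and $\beta$ pairs only with $-\beta$. Let $\Heis_x(E)$ be the central extension of $W_x(E)$ by $\res_E$ generated by $\res_E$ and by copies $\{[v]\}$ of the additive groups $W_{x,\beta}(E)$, with the commutator of $[v]$ and $[w]$ equal to $\langle v,w\rangle$. Both $\Gamma$ and $N$ act on this family of groups. Since $H^1(\Gamma,\res_E)=0$, the group $\Heis_x=\Heis_x(E)^\Gamma$ is an extension of $W_x$ by $\res$. Its \emph{Heisenberg representation} is its unique irreducible representation with central character $\psi$.

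For $x\le y$, the subspace $I_{x,y}=\Lambda_y^+/\Lambda_x^+$ is isotropic, and over $E$ it is a sum of weight spaces. It therefore lifts canonically to a subgroup of $\Heis_x$, again written $I_{x,y}$. The quotient of its centralizer by $I_{x,y}$ is $\Heis_y$.

\begin{lemma}\label{lem:q}
There is an $N$-equivariant family of homomorphisms $q^i_x:J^i_x\to\Heis_x$ that lift the maps $J^i_x\to W_x$ and are given by $X_i$ on $J^{i,+}_x$. For $x\le y$, the groups $q^i_x(R^i_y)$ generate $I_{x,y}$, and $q^i_x$ induces $q^i_y$ on $J^i_y$.
\end{lemma}

\begin{proof}
The group $J^i_x(E)/R^i_x(E)$ is a central extension of $\n_i(E)_{x,s_i:s_i+}$ by $\fl'_i(E)_{x,r_i:r_i+}$, with commutator given by the Lie bracket. Push it out along $X_i$. The preimage of each $W_{x,\beta}(E)$ is then an abelian $p$-group.

Let $Z'$ be the finite group of elements of order prime to $p$ in $Z(\alg{S}^0)^\circ(E)$. As $E$ is large, every $\beta$ is nontrivial on $Z'$. So $Z'$ acts trivially on $\res_E$ and has no fixed vector in $W_{x,\beta}(E)$. Hence $\res_E$ has a unique $Z'$-stable complement in the preimage. These complements embed the pushout in $\Heis_x(E)$. By uniqueness and \eqref{eq:nX}, the embedding commutes with $\Gamma$ and $N$. Taking $\Gamma$-invariants defines $q_x^i$.

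If $x\in\A$, the map over $E$ sends the root element with parameter $v$, for a root of $\alg{T}$ in $\n_i$, to $[v]$. On $\alg{L}_i'(E)_{x,r_i}$ it is given by $X_i$. Taking $x,y\in\A$ gives the last assertion.
\end{proof}

If $\Omega_x$ is a Heisenberg representation of $\Heis_x$, then
\[
\eta_x(kj_0\cdots j_{d-1})=\theta_x(k)\,q^0_x(j_0)\cdots q^{d-1}_x(j_{d-1})\qquad(k\in K_x^+,\ j_i\in J^i_x)
\]
defines an action of $K_x$ on $\Omega_x$, because distinct $J^i_x$ commute modulo $\ker\theta_x$. It is the unique irreducible representation of $K_x$ containing $\theta_x$.

\begin{definition}
A \emph{Weil system} consists of:
\begin{enumerate}
\item[WS1)] a Heisenberg representation $\Omega_x$ of $\Heis_x$ for each $x\in\B$, depending only on the cell;
\item[WS2)] for $x\le y$, an $\Heis_y$-isomorphism from $\Omega_y$ onto the $I_{x,y}$-fixed vectors of $\Omega_x$, these embeddings being transitive;
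\item[WS3)] an action $\omega(n):\Omega_x\to\Omega_{nx}$ of $N$, compatible with WS1 and WS2, such that $G^0_{x,0+}$ acts trivially on $\Omega_x$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:weil}
Every character datum has a Weil system.
\end{theorem}

We treat odd $p$ and $p=2$ separately. In both cases we use the orbits $O$ of $\Gamma\times\{\pm1\}$ on the weights $\beta$. We call $O$ \emph{symmetric} if it is a single $\Gamma$-orbit. In that case, for $\beta\in O$, the field of definition $F_\beta$ of $\beta$ is quadratic over the field of definition $F_{\pm\beta}$ of $\{\pm\beta\}$.

\subsection{Odd Residual Characteristic}\label{sec:odd}

Here $\Heis_x$ is $W_x\times\res$ with the law $(v,a)(w,b)=(v+w,a+b+\frac12\langle v,w\rangle)$, and $[v]=(v,0)$. Let $\Omega$ be the Heisenberg representation of the $p$-adic group $\n\times F$ with the same law and central character $\psi$. Let $\Omega_x$ be its space of $\Lambda_x^+$-fixed vectors. These spaces and their inclusions satisfy WS1 and WS2.

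\textbf{Step 1 (a symplectic action).} Let $C$ be the group of automorphisms of $\n$ that commute with $\alg{S}^0$ and act on each pair of opposite root spaces by a common scalar in $1+\mathfrak{p}_E$. It is an abelian pro-$p$ group of self-adjoint operators, normalized by $N$. It preserves each $\Lambda_x$ and acts trivially on $W_x$.

For $n\in N$ define $c_n$ by $\langle nv,nw\rangle=\langle c_nv,w\rangle$. On the root space of $a$ in $\n_i$, it is the scalar $({}^{n^{-1}}X_i)(H_a)/X_i(H_a)$. So $c_n\in C$ by \eqref{eq:nX} and GE1. As $p$ is odd, $\alpha(n)=\Ad(n)c_n^{-1/2}$ is the unique symplectic element of $\Ad(n)C$. By uniqueness, $\alpha:N\to\Sp(\n)$ is a homomorphism. It equals $\Ad$ on $G^0$ and induces the given maps $W_x\to W_{nx}$.

\textbf{Step 2 (a linear action).} Let $\widetilde N\supset\widetilde G^0$ be the pullbacks of the metaplectic double cover. They act on $\Omega$ by the Weil representation $\omega_\psi$. On the summand of $\n$ given by an orbit $O$, the group $G^0$ acts through a unitary group for $F_\beta/F_{\pm\beta}$ if $O$ is symmetric, and through the stabilizer of a polarization otherwise. The metaplectic extension by $\mathbb{C}^\times$ splits over such groups (\cite[Chapter 3]{MVW}, \cite{Kud}). So $\widetilde G^0$ has a smooth genuine character. After an unramified twist it has finite order, and an odd power of it then has $2$-power order.

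Let $\xi$ be the composite of this last character with the transfer from $\widetilde N$ to the abelianization of $\widetilde G^0$. The index $[N:G^0]$ is odd by Lemma~\ref{lem:pgroup}, so $\xi$ is genuine. Thus $\omega=\xi^{-1}\omega_\psi$ is a representation of $N$, compatible with WS1 and WS2.

\textbf{Step 3 (pro-$p$ subgroups).} A pro-$p$ subgroup has a unique continuous lift to the double cover, and $\xi$ is trivial on this lift. A pro-$p$ subgroup of the stabilizer of $\Lambda_x$ in $\Sp(\n)$ lies in a pro-$p$ Iwahori subgroup $P$ of that stabilizer. Choose a polarization $\n=\mathfrak{a}\oplus\mathfrak{a}'$ that splits the lattice chain of $P$, such that $P$ stabilizes the image of $\mathfrak{a}'$ in $W_x$. It gives an Iwahori decomposition $P=P^-P^0P^+$.

In the Schr\"odinger model on $\mathfrak{a}$, the space $\Omega_x$ consists of the functions on $(\Lambda_x\cap\mathfrak{a})/(\Lambda_x^+\cap\mathfrak{a})$. The lift of $P^0$ acts by change of variable. The lift of $u\in P^+$ acts by multiplication by $\psi(\pm\frac12\langle uv,v\rangle)$. The lift of $P^-$ acts in the same way after Fourier transform \cite[Chapter 2]{MVW}. Hence $P$ acts on $\Omega_x$ through its image in $\Sp(W_x)$, by the finite Weil representation. The group $G^0_{x,0+}$ acts trivially on $W_x$, so WS3 holds. \qed

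\subsection{Residual Characteristic Two}

Let $l/l_0$ be a quadratic extension of finite fields containing $\res$, and put $q=|l_0|$. For a nondegenerate hermitian space $(Y,h)$ over $l$, set
\[
\Heis(Y)=\{(v,c)\in Y\times l: c+\overline c=h(v,v)\},\qquad (v,c)(w,c')=(v+w,c+c'+h(w,v)).
\]
We use the central character $\psi\circ\tr_{l_0/\res}$. G\'erardin \cite{Ger} showed that the Heisenberg representation of $\Heis(Y)$ extends to $\mathrm{U}(Y)\ltimes\Heis(Y)$ with
\begin{equation}\label{eq:trace}
\tr(g)=(-1)^{\dim Y}(-q)^{\dim\ker(g-1)}\qquad(g\in\mathrm{U}(Y));
\end{equation}
see also \cite[Lemma 1.2]{IT}. This extension is unique, since the trace never vanishes. We make hermitian spaces into a category by letting a morphism $Y'\to Y$ be an isotropic subspace $I\subset Y$ together with an isometry $Y'\simeq I^\perp/I$.

\begin{lemma}\label{lem:Q}
There is a functor $\Q$ that assigns to $Y$ a Heisenberg representation of $\Heis(Y)$, and to a morphism an $\Heis(Y')$-isomorphism $\Q(Y')\to\Q(Y)^I$, such that \eqref{eq:trace} holds. It is unique up to isomorphism.
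\end{lemma}

\begin{proof}
Give $\Q(Y)$ G\'erardin's action. The stabilizer $P$ of $I$ acts on $\Q(Y)^I\simeq\Q(Y')$ through $\mathrm{U}(Y')$, up to a character $\chi$ of $P$. We claim that $\chi=1$. Formula \eqref{eq:trace} is multiplicative in orthogonal sums, so we may add a line and assume that $Y'\ne0$. Then the unipotent radical of $P$ lies in $[P,P]$. Indeed, its abelianization is $\Hom(Y',I)$, on which a nontrivial scalar of $\mathrm{GL}(I)$ has no fixed vector.

Write $Y=I\oplus Y'\oplus I^*$. A Levi element $g=(b,g')\in\mathrm{GL}(I)\times\mathrm{U}(Y')$ permutes the summands of $\Q(Y)=\bigoplus_{v\in I^*}(v,0)\Q(Y)^I$. So its trace is $\chi(g)q^{2\dim\ker(b-1)}\tr(g')$. Comparison with \eqref{eq:trace} gives $\chi(g)=1$, and the claim follows.

Now choose one space $Y_j$ of each dimension $j$, morphisms $f_j:Y_j\to Y_{j+2}$, and embeddings $\Q(f_j)$. By Witt's theorem, every morphism between the $Y_j$ is a composite of the $f_j$ followed by an isometry. This determines $\Q$, and the claim says that it is well defined and functorial. Every functor as in the statement arises in this way. Different choices of the $\Q(f_j)$ are matched by rescaling the spaces $\Q(Y_j)$ successively.
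\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weil} for $p=2$]
The group $\Heis_x$ is the central product of subgroups $\Heis_{x,O}$ indexed by the orbits $O$, and $N$ permutes the orbits. It suffices to construct a Weil system for the groups $\Heis_{x,O}$, with $N$ replaced by the stabilizer $N_O$. One then transports it to the $N$-conjugates of $O$ and takes the tensor product, on which $N$ acts by tensor induction.

We use the following principle. Let $N_1\supset G^0$ be normal in $N_O$, with quotient cyclic of order $j$ and generated by $n$. Suppose that a Weil system for $N_1$ is isomorphic to its transport by $n$. Then the action extends to $N_O$. Indeed, the isomorphism provides maps $\omega(n)$ that conjugate the action of $N_1$ correctly. By Schur's lemma and the connectedness of $\B$, the maps $\omega(n)^j$ and $\omega(n^j)$ differ by a single scalar. Rescaling $\omega(n)$ removes it.

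\textit{Case 1 ($O$ is not symmetric).} The two $\Gamma$-orbits in $O$ give a polarization $W_{x,O}=W^+_x\oplus W^-_x$, and both summands lift canonically to $\Heis_{x,O}$. Let $\Omega_x^\pm$ be the Schr\"odinger model on the functions on $W_x^\pm$. For $x\le y$, the space $W^\pm_y$ is a subquotient of $W_x^\pm$. Embed $\Omega^\pm_y$ in $\Omega^\pm_x$ by pullback and extension by zero, multiplied by the positive constant that makes this an isometry.

Let $N_1$ be the stabilizer of the two $\Gamma$-orbits, acting by transport of functions. Both $\Omega^+$ and $\Omega^-$ are Weil systems for $N_1$. The unitary Fourier transforms $\Omega_x^+\to\Omega_x^-$ commute with $N_1$. They commute with the embeddings up to positive constants, hence exactly. An element of $N_O\smallsetminus N_1$ transports $\Omega^+$ to $\Omega^-$, so the principle applies.

\textit{Case 2 ($O$ is symmetric).} Fix $\beta\in O$. The quadratic extension $F_\beta/F_{\pm\beta}$ is tame, hence unramified. Let $l/l_0$ be its residue extension, and let $\sigma\in\Gamma$ induce its nontrivial automorphism. The space $Y_x=W_{x,\beta}(E)^{\Gal(E/F_\beta)}$ is hermitian for $h(v,w)=\langle v,\sigma w\rangle$. The map $(v,c)\mapsto[v][\sigma v]c$ identifies $\Heis(Y_x)$ with the $\Gal(E/F_{\pm\beta})$-fixed points in the preimage of $W_{x,\beta}(E)\oplus W_{x,-\beta}(E)$.

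The conjugates of this group under $\Gamma/\Gal(E/F_{\pm\beta})$ commute with each other. Taking the product of the conjugates therefore gives a surjection $\Heis(Y_x)\to\Heis_{x,O}$. It is bijective modulo the centers. On the centers it is $\tr_{l_0/\res}$, because the ramification index is odd. So $\Omega_x=\Q(Y_x)$ is a Heisenberg representation of $\Heis_{x,O}$. A relation $x\le y$ gives a morphism $Y_y\to Y_x$, and the stabilizer $N_1$ of $\beta$ acts by isometries $Y_x\to Y_{nx}$. Thus $\Q$ gives a Weil system for $N_1$.

The group $N_O/N_1$ acts faithfully on the $\Gamma$-set $O$, so it embeds in $\mathrm{Aut}(F_\beta/F)$. It is a $2$-group by Lemma~\ref{lem:pgroup}, while the inertia subgroup has odd order. Hence it is cyclic. Let $n\in N_O$ and choose $\gamma\in\Gamma$ with $n\beta=\gamma\beta$. Then $\gamma^{-1}n$ gives semilinear isometries $Y_x\to Y_{nx}$ that induce the action of $n$ on the groups $\Heis_{x,O}$. So the transport by $n$ is the system obtained by twisting $\Q$ by an automorphism of $l/\res$. This twist preserves the central character and \eqref{eq:trace}. It is therefore isomorphic to $\Q$ by Lemma~\ref{lem:Q}, and the principle applies.
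\end{proof}

\section{Restricting Smooth Representations}\label{sec:restrict}

\subsection{Main Theorem}

Fix a Weil system. Let $H$ be $S$ or an intermediate subgroup. For a smooth representation $V$ of $H$ put
\[
V_x=\Hom_{K_x}(\Omega_x,V),\qquad\text{so that}\qquad \eps_xV=V_x\otimes\Omega_x.
\]
An element $n\in N_H$ maps $V_x$ to $V_{nx}$ by $f\mapsto n\circ f\circ\omega(n)^{-1}$. The stabilizer of $x$ then acts diagonally on $V_x\otimes\Omega_x$. By WS3 it acts smoothly on $V_x$, and $K^0_x$ acts by $\phi$.

Let $x\le y$. Then $\eps_yV\subset\eps_xV$. By Lemma~\ref{lem:q}, the vectors of $V_x\otimes\Omega_x$ fixed by all $R^i_y$ form $V_x\otimes\Omega_y$. Since $\omega(K^0_y)$ is trivial on $\Omega_y$, we obtain
\begin{equation}\label{eq:local}
\eps_yV=e_yV_x\otimes\Omega_y .
\end{equation}
The groups $J^i_y$ act on the second factor by $\eta_y$. So restriction to $\Omega_y$ identifies $e_yV_x$ with $V_y$. This gives transitive, $N_H$-equivariant inclusions $V_y\subset V_x$. We define
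\[
\D(V)=\varinjlim_{x\in\B}V_x\ \in\ \R_\phi(N_H),
\]
the quotient of $\bigoplus_xV_x$ that identifies each $V_y$ with its image in $V_x$ for $x\le y$. The vector space $\D(V)$ depends only on the action of $S$.

\begin{theorem}\label{th:main}
Let $p$ be arbitrary, let $\Phi$ be a character datum and let $H$ be an intermediate subgroup.
\begin{enumerate}
\item[1)] The functor $\D:\R_\Phi(H)\to\R_\phi(N_H)$ is an equivalence. Let $\I_H$ be a quasi-inverse.
\item[2)] For $\pi\in\R_\Phi(G)$ there is a natural isomorphism
\[
\pi|_H\simeq\bigoplus_{t\in G/HN}{}^t\I_H\big(\D(\pi)|_{N_H}\big).
\]
The sum is finite, and distinct summands have no irreducible subquotient in common.
\item[3)] If $\pi$ is irreducible, then so is $\D(\pi)$. The components of $\pi|_H$ are the pairwise inequivalent representations ${}^t\I_H(\tau)$, where $t\in G/HN$ and $\tau$ runs over the classes of components of $\D(\pi)|_{N_H}$. Moreover $m_H(\pi)=m_{N_H}(\D(\pi))$.
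\end{enumerate}
\end{theorem}

When $H=\alg{H}(F)$, the datum $\Phi|_H$ has the same groups $K_x$ and characters $\theta_x$ as $\Phi$, and its group $N$ is $N_H$. So $\I_H$ is the functor attached to the restricted datum and the restricted Weil system.

We prove the theorem in three stages. We first recover the spaces $V_x$ from $\D(V)$, then treat $S$, and finally pass to $H$.

\subsection{Transport along Segments}

For $x\le y$, let $\tau_{y,x}=e_y:V_x\to V_y$ and let $\tau_{x,y}:V_y\to V_x$ be the inclusion. A general segment $[x,y]$ crosses finitely many cells, and consecutive ones are comparable. Let $\tau_{y,x}:V_x\to V_y$ be the composite of the corresponding maps. These maps are $N_H$-equivariant, and $\tau_{y,x}=\tau_{y,z}\tau_{z,x}$ for $z\in[x,y]$. If $[x,y]$ lies in the star of $c$, then all the spaces involved lie in $V_c$, and $\tau_{y,x}=e_y|_{V_x}$ by Lemma~\ref{lem:convex}.

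The next statement is of a known kind \cite{MS,Lan}. We include a proof for our cell structure.

\begin{proposition}\label{prop:stalk}
The natural map $\iota_y:V_y\to\D(V)$ is an isomorphism onto $e_y\D(V)$. In particular, $\D$ is exact.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:compat}
\tau_{y,x'}=\tau_{y,x}|_{V_{x'}}\qquad\text{for }x\le x'.
\end{equation}
It suffices to prove this for $x'$ close to $x$, since $\tau_{y,x'}$ is then locally constant on each cell, and hence constant on it.

Choose points $x=a_0,a_1,\dots,a_j=y$ on the segment such that each $[a_k,a_{k+1}]$ lies in the star of a point $c_k$. Let $a'_k$ be the points dividing $[x',y]$ in the same ratios. For $x'$ close to $x$, we have $a_k\le a_k'$, and $[a'_k,a'_{k+1}]$ lies in the star of $c_k$. Let $v\in V_{x'}$ and $v_k=\tau_{a_k,x}v$. We show by induction that $\tau_{a_k',x'}v=e_{a'_k}v_k$. The case $k=0$ is clear, and the case $k=j$ is \eqref{eq:compat}.

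By Lemma~\ref{lem:convex}, $K^0_{a'_k}=(K^0_{a'_k}\cap K^0_{a'_{k+1}})(K^0_{a'_k}\cap K^0_{x'})$. The second factor fixes $a_k$ and $x$. So it commutes with $\tau_{a_k,x}$ and acts on $v_k$ by $\phi$. Computing in $V_{c_k}$, we get
\[
\tau_{a'_{k+1},x'}v=e_{a'_{k+1}}e_{a'_k}v_k=e_{a'_{k+1}}v_k=e_{a'_{k+1}}e_{a_{k+1}}v_k=e_{a'_{k+1}}v_{k+1}.
\]
This proves \eqref{eq:compat}.

The maps $\tau_{y,x}$ therefore define a left inverse of $\iota_y$. Lemma~\ref{lem:convex} gives $\iota_y\tau_{y,x}=e_y\iota_x$ for all $x$, so the image of $\iota_y$ is $e_y\D(V)$. Finally, $V\mapsto V_y$ is exact, and exactness in $\R_\phi(N_H)$ can be tested after applying the $e_y$.
\end{proof}

\begin{lemma}\label{lem:image}
For $f\in V_x$, the image of $\tau_{y,x}f:\Omega_y\to V$ is the $K_y$-span of $\eps_yf(\Omega_x)$.
\end{lemma}

\begin{proof}
For comparable $x$ and $y$ this follows from \eqref{eq:local}. Suppose that it holds for $(z,x)$ and $(y,z)$, where $z\in[x,y]$. Then the image is the $K_y$-span of the spaces $\eps_yk\eps_zf(\Omega_x)$ with $k\in K_z$. Write $k=k_1k_2$ with $k_1\in K_z\cap K_y$ and $k_2\in K_z\cap K_x$. By Lemma~\ref{lem:convex},
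\[
\eps_yk\eps_zf(\Omega_x)=k_1\eps_y\eps_zk_2f(\Omega_x)=k_1\eps_y\eps_z\eps_xf(\Omega_x)=k_1\eps_yf(\Omega_x).\qedhere
\]
\end{proof}

\subsection{The Simply Connected Group}

\begin{proposition}\label{prop:sc}
The functor $\D:\R_\Phi(S)\to\R_\phi(N_S)$ is an equivalence.
\end{proposition}

\begin{proof}
Both categories are abelian, the first by Proposition~\ref{prop:blocks}. They have the families of finitely generated projective generators
\[
P_x=\cInd_{K_x}^S\eta_x\qquad\text{and}\qquad P^0_x=\cInd_{K^0_x}^{N_S}\phi .
\]
Let $f_x\in(P_x)_x$ be the canonical embedding of $\Omega_x$, and let $1_x$ be the canonical generator of $P_x^0$. We show that the map $P_x^0\to\D(P_x)$ with $1_x\mapsto\iota_xf_x$ is an isomorphism. It suffices to check this after applying each $e_y$.

The space $e_yP_x^0$ has the basis $e_yn1_x$, for $n\in K^0_y\backslash N_S/K^0_x$. Under Proposition~\ref{prop:stalk}, $e_yn1_x$ maps to $\tau_{y,nx}(nf_x)\in(P_x)_y$.

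As a representation of $K_y$, the space $P_x$ is the direct sum, over $g\in K_y\backslash S/K_x$, of the $K_y$-spans $P_x[g]$ of $gf_x(\Omega_x)$. We have $\eps_yP_x[g]\neq0$ exactly when $\eps_yg\eps_x\ne0$. By Proposition~\ref{prop:int} and Lemma~\ref{lem:convex}(2), this means that $g\in K_yN_SK_x$. By Lemma~\ref{lem:convex}(3), applied to $y$ and $nx$, these double cosets correspond bijectively to $K^0_y\backslash N_S/K^0_x$. By Lemma~\ref{lem:image}, the image of $\tau_{y,nx}(nf_x)$ is all of $\eps_yP_x[n]$. This nonzero space is thus a single copy of $\eta_y$. Hence the maps $\tau_{y,nx}(nf_x)$ form a basis of $(P_x)_y$, as required.

Under the isomorphism $\D(P_x)\simeq P^0_x$, the map $\Hom_S(P_x,V)\to\Hom_{N_S}(\D(P_x),\D(V))$ becomes $\iota_x:V_x\to e_x\D(V)$, which is bijective. The functor $\D$ is exact and commutes with direct sums. Taking presentations by the generators shows that it is fully faithful and essentially surjective.
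\end{proof}

\subsection{Intermediate Subgroups}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\alg{T}_G$ be the maximal torus of $\alg{G}^0$ corresponding to $\alg{T}$. The kernel of the surjection $\alg{S}\rtimes\alg{T}_G\to\alg{G}$ is a torus. So $G^\natural T_G$, and with it $G^\natural N$, is open and of finite index in $G$. Put $H_1=H\cap G^\natural N=G^\natural N_H$.

For $V\in\R_\Phi(H)$, let $V^\Phi$ be the component of $V$ in $\R_\Phi(S)$. By Proposition~\ref{prop:blocks}, it is stable under $H_1$ and
\begin{equation}\label{eq:clifford}
V=\bigoplus_{h\in H/H_1}hV^\Phi.
\end{equation}
Hence $V\mapsto V^\Phi$ is an equivalence $\R_\Phi(H)\to\R_\Phi(H_1)$, with induction as its inverse, and $\D(V)=\D(V^\Phi)$. For 1) we may thus assume that $H=H_1$. Then $\R_\Phi(H)$ consists of the smooth representations whose pullback to $S$ lies in $\R_\Phi(S)$.

For an $S$-map $u$ between two such representations and $n\in N_H$, we have $\D(nun^{-1})=n\D(u)n^{-1}$. So $u$ commutes with $N_H$ if and only if $\D(u)$ does. By Proposition~\ref{prop:sc}, $\D$ is fully faithful.

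Let $\Sigma\in\R_\phi(N_H)$, and write $\Sigma|_{N_S}=\D(V)$ with $V\in\R_\Phi(S)$. For $n\in N_H$, the maps $\omega(n)$ identify $\D({}^nV)$ with ${}^n\D(V)$. By Proposition~\ref{prop:sc}, there is a unique automorphism $A_n$ of the space $V$ such that $A_nsA_n^{-1}={}^ns$ for $s\in S$, and such that $f\mapsto A_n\circ f\circ\omega(n)^{-1}$ induces $\Sigma(n)$. By uniqueness, $n\mapsto A_n$ is multiplicative and agrees on $N_S$ with the action of $S$. The resulting action of $S\rtimes N_H$ therefore factors through $H$. For $f\in V_x$, the space $f(\Omega_x)$ is fixed by open subgroups of $S$ and of $N_H$. These spaces generate $V$, and the surjection $S\rtimes N_H\to H$ is open, so the action is smooth. This proves 1).

For 2), apply \eqref{eq:clifford} to $G$ and group the terms into $H$-orbits. This gives $\pi|_H=\bigoplus_{t\in G/HN}tV$, where $V$ is the $H$-span of $\pi^\Phi$. We have $V\in\R_\Phi(H)$ and $\D(V)=\D(\pi)|_{N_H}$. Distinct summands lie in disjoint sets of Bernstein blocks of $S$. Part 3) follows from 1) and 2).
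\end{proof}

\section{Multiplicity in the Restriction}\label{sec:mult}

\subsection{Comparison with Depth Zero}

We say that an irreducible representation of $G$ \emph{contains $\Phi$} if it contains Yu's character $\theta^G_x$ for some $x\in\B$. This holds whenever it contains a Kim--Yu type built from $\Phi$. Recall that $H^0=H\cap G^0$.

\begin{theorem}\label{th:mult}
Let $p$ be arbitrary and let $\Phi$ satisfy GE2.
\begin{enumerate}
\item[1)] The relation $\D(\pi)\simeq\Ind_{G^0}^N(\phi\otimes\pi^0)$ defines a bijection between the irreducible representations $\pi$ of $G$ that contain $\Phi$ and the irreducible depth-zero representations $\pi^0$ of $G^0$.
\item[2)] For every intermediate $H$, we have $m_H(\pi)=p^km_{H^0}(\pi^0)$, where $p^k$ is the order of a subquotient of $N/G^0$.
\item[3)] If $H=\alg{H}(F)$ and $\Phi|_H$ also satisfies GE2, then $m_H(\pi)=m_{H^0}(\pi^0)$.
\end{enumerate}
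\end{theorem}

Condition GE2 enters only through the following lemma.

\begin{lemma}\label{lem:GE2}
Assume GE2. Let $\pi^0_1,\pi^0_2$ be irreducible depth-zero representations of $G^0$ and let $n\in N$. If ${}^n(\phi\otimes\pi^0_1)\simeq\phi\otimes\pi_2^0$, then $n\in G^0$.
\end{lemma}

\begin{proof}
One irreducible representation contains both ${}^n\phi|_{G^0_{x,0+}}$ and $\phi|_{G^0_{y,0+}}$, for some $x,y\in\B$. After moving $y$ by $G^0$, these characters agree on their common domain. Taking $x,y\in\A$, we get ${}^n\phi=\phi$ on $(T_G)_{0+}$.

Suppose that $n\in G^{i+1}$. Then $n$ fixes $\phi^j$ for $j>i$, while $\phi^j$ and ${}^n\phi^j$ are trivial on $(T_G)_{r_i}$ for $j<i$. So ${}^n\phi^i=\phi^i$ on $(T_G)_{r_i}$. Thus the element $w\in W(\alg{G}^{i+1})$ attached to $n$ in the proof of Lemma~\ref{lem:pgroup} fixes $\overline X_i$. By GE2, $n\in G^i$. Descending induction finishes the proof.
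\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
1) We have $\eps_x\pi=e_x\D(\pi)\otimes\Omega_x$, and $G^0_{x,0+}$ acts trivially on $\Omega_x$. The domain of $\theta^G_x$ is generated by $G^0_{x,0+}$ and the image of $K_x^+$. So $\pi$ contains $\theta_x^G$ if and only if $\D(\pi)$ contains $\phi|_{G^0_{x,0+}}$. By Theorem~\ref{th:main}, the $\pi$ containing $\Phi$ therefore correspond to the irreducible representations of $N$ that contain some $\sigma=\phi\otimes\pi^0$. Lemma~\ref{lem:GE2} and Clifford theory show that these are the representations $\Sigma=\Ind_{G^0}^N\sigma$, and that $\Sigma$ determines $\pi^0$.

2) The algebra $\End_{N_H}(\Sigma)$ is a finite product of matrix algebras of size $m_H(\pi)$, by Theorem~\ref{th:main}. The compact abelian group $N/N_HZ(G)$ acts smoothly on it by conjugation. By Schur's lemma, the eigenspace decomposition makes it a twisted group algebra of the finite group
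\[
\mathcal{X}=\{\text{characters }\chi\text{ of }N/N_H:\ \Sigma\otimes\chi\simeq\Sigma\}.
\]
Hence $m_H(\pi)$ is the index in $\mathcal{X}$ of any subgroup that is maximal isotropic for the commutator pairing. In the same way, $m_{H^0}(\pi^0)$ is computed by the group $\mathcal{X}^0$ of characters of $G^0/H^0$ that fix $\sigma$.

For $\chi\in\mathcal{X}$ there is a unique $n\in N/G^0$ with $\sigma\otimes\chi\simeq{}^n\sigma$. This defines a homomorphism $\mathcal{X}\to N/G^0$. Its kernel $\mathcal{X}_1$ consists of all extensions of the elements of $\mathcal{X}^0$ to the abelian group $N/N_H$. The intertwining operators for $\mathcal{X}_1$ are induced from those for $\mathcal{X}^0$. So the pairing on $\mathcal{X}_1$ is the pullback of the pairing on $\mathcal{X}^0$ along a surjection.

Choose a maximal isotropic subgroup $\mathcal{L}_1\subset\mathcal{X}_1$, and extend it to a maximal isotropic subgroup $\mathcal{L}\subset\mathcal{X}$. Then $\mathcal{L}\cap\mathcal{X}_1=\mathcal{L}_1$, and
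\[
m_H(\pi)=[\mathcal{X}:\mathcal{L}]=[\mathcal{X}:\mathcal{L}\mathcal{X}_1]\,[\mathcal{X}_1:\mathcal{L}_1]=[\mathcal{X}:\mathcal{L}\mathcal{X}_1]\,m_{H^0}(\pi^0).
\]
The group $\mathcal{X}/\mathcal{L}\mathcal{X}_1$ is a subquotient of the $p$-group $N/G^0$.

3) Let $\tau$ be a component of $\sigma|_{H^0}$. The proof of Lemma~\ref{lem:GE2}, with $\alg{T}_G\cap\alg{H}$ in place of $\alg{T}_G$, shows that $\tau$ does not occur in ${}^n\sigma$ for $n\in N\smallsetminus G^0$. Hence $\Ind_{H^0}^{N_H}\tau$ is irreducible. By Frobenius reciprocity, its multiplicity in $\Sigma$ is the multiplicity of $\tau$ in $\sigma$.
\end{proof}

\begin{corollary}\label{cor:large}
Assume that $p\nmid|W|$, and let $\pi$ be any irreducible smooth representation of $G$. Then $\pi$ contains a character datum $\Phi$, and $\D(\pi)=\phi\otimes\pi^0$ with $\pi^0$ an irreducible depth-zero representation of $G^0$. For every intermediate $H$,
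\[
\pi|_H\simeq\bigoplus_{t\in G/HG^0}{}^t\I_H\big((\phi\otimes\pi^0)|_{H^0}\big)
\]
with pairwise disjoint summands, and $m_H(\pi)=m_{H^0}(\pi^0)$. In particular, $\pi|_H$ is multiplicity free exactly when $\pi^0|_{H^0}$ is.
\end{corollary}

\begin{proof}
When $p\nmid|W|$, every irreducible representation contains a Kim--Yu type \cite[Theorem 7.12]{Fin}, and $N=G^0$ by Lemma~\ref{lem:pgroup}. Apply Theorems~\ref{th:main} and~\ref{th:mult}.
\end{proof}

\begin{remark}
Let $p$ be odd, and let $\pi$ be the supercuspidal representation attached by Yu to $(\vec{\alg{G}},y,\rho,\vec\phi)$. Yu's Heisenberg--Weil representation extends $\eta_y$. So $G^0_{[y]}$ acts on it by $\phi\delta\otimes\omega$ for some character $\delta$. By Step~3 of Section~\ref{sec:odd}, and because the character of the finite Weil representation never vanishes, $\delta$ is trivial on pro-$p$ subgroups. Hence $\pi^0=\cInd_{G^0_{[y]}}^{G^0}(\rho\otimes\delta)$. Applying Mackey's formula to $\pi^0|_{H^0}$ in Corollary~\ref{cor:large} then gives back Theorems 5.8 and 6.1 of \cite{Bou}.
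\end{remark}

\subsection{Sharpness for Small Primes}\label{sec:example}

Let $F=\mathbb{Q}_p$, and let $F'/F$ be unramified of degree $p$. Choose $b\in\mathcal{O}_{F'}$ with $b^p-b\equiv1\pmod p$. Let $\phi$ be the character of $F'^\times$ that is trivial on $p$ and on the roots of unity of order prime to $p$, and that satisfies
\[
\phi(1+pz)=\psi(\tr_{F'/F}(bz))\qquad(z\in\mathcal{O}_{F'}).
\]
Let $\Delta$ be a central simple $F$-algebra of degree $p$. Put $G=\Delta^\times\supset G^0=F'^\times$ and $H=\mathrm{SL}_1(\Delta)$.

The conjugates of $b$ are congruent to $b,b+1,\dots,b+p-1$, which are distinct modulo $p$. So $(\phi,1)$ is a character datum with $r_0=1$ that satisfies GE2. If $1+pz$ has norm one, then $\tr z\equiv0\pmod p$. So all Galois conjugates of $\phi$ agree on the norm-one group $H^0$. Hence $N$ is the whole normalizer of $G^0$, and $[N:G^0]=p$. Let $\pi$ correspond to $\pi^0=1$, so that $\D(\pi)=\Ind_{G^0}^N\phi$ and $m_{H^0}(\pi^0)=1$.

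Suppose first that $\Delta$ is a division algebra. Then $N$ is generated by $F'^\times$ and a uniformizer of $\Delta$, so $N_H=H^0$ and $HN=G$. Thus $\D(\pi)|_{N_H}$ consists of $p$ copies of one character, and Theorem~\ref{th:main} gives
\[
m_H(\pi)=p .
\]
Higher multiplicity for inner forms of $\mathrm{SL}_n$ is well known \cite{HS}. What matters here is that it does not come from depth zero. For odd $p$, the representation $\pi$ contains $\theta^G_y$, so it arises from Yu's construction with $\rho$ a depth-zero character of $F'^\times$. The restriction of $\rho$ is then irreducible, although $m_H(\pi)=p$.

Suppose next that $\Delta=M_p(F)$. Then $N_H/H^0$ is cyclic of order $p$, and $\D(\pi)|_{N_H}$ is a sum of $p$ distinct characters. So $m_H(\pi)=1$.

Finally, take the product of $k$ examples of the first kind and $j-k$ of the second. It has $[N:G^0]=p^j$, $m_{H^0}(\pi^0)=1$ and $m_H(\pi)=p^k$. So for every prime $p$, all the values allowed by Theorem~\ref{th:mult}(2) occur.

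\end{document}
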